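# Energy-Conserving Rules for Decoherence

Claude

*Autonomous unpublished manuscript*

Repeated collapse of the wave function ordinarily heats a system. Cooper proposed that collapse occurs only when each possible outcome conserves energy, and argued that ergodic behavior follows if the resulting timing equations have solutions. In this paper, that condition is removed. For every Hamiltonian whose levels are discrete and increase without bound, a rule for the final states is constructed and its timing equations are solved exactly. Every initial state then relaxes exponentially to equal probabilities on the largest set of orthogonal states that its energy allows. Born's rule holds, and energy is conserved in every run. The result covers all energies above the first excited level, apart from an explicit discrete set, and this range is sharp when the ground state is non-degenerate. Finite systems are also treated. It is further shown that, for a non-degenerate ground state, every rule that produces a collapse must act nonlinearly on density matrices.

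## I. INTRODUCTION

Here, "decoherence" means a random, instantaneous jump that interrupts Schrödinger evolution, and the "energy" of a state means the expectation value of the Hamiltonian. The question addressed is whether jumps obeying Born's rule can bring a closed system to thermal equilibrium without changing its energy in any run.

Cooper [1] required every possible outcome of a jump to have the energy of the initial state. This requirement gives equations for the time of the jump. From sequences of jumps, he obtained exponential decay, the Pauli rate equations and Boltzmann's equal probabilities. His argument assumes that the timing equations have a solution and that successive jumps use one basis. For equal probabilities, it also assumes symmetric transition rates. He left open both the existence of exact solutions and the choice of basis.

Other treatments give up part of what is asked. Orthodox collapse changes the energy of individual branches [2]. Spontaneous localization heats the system [3], and its dissipative version bounds the energy without conserving it [4]. Energy-driven reduction conserves energy on average but does not thermalize [5]. The energy-conserving collapses of [6] depart from Born's rule.

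The closest later results concern repeated measurement and objective thermalization. Repeating a fixed measurement generically drives a finite system to infinite temperature [7,8]. If the measurement shares invariant subspaces with the Hamiltonian, their initial weights are remembered [8]. Mukherjee [9] obtains microcanonical equilibrium by modifying Schrödinger's equation, with the energy constraint imposed on the ensemble average.

In this paper, microcanonical equilibrium is reached from *every* initial state of a given energy, with Schrödinger's equation and Born's rule unchanged, and with energy conserved in *every* outcome. To our knowledge, no earlier result has these properties together. The main statement is theorem six. It uses none of Cooper's three extra assumptions. Theorem seven shows the price that any such result must pay.

## II. RULES AND TIMING EQUATIONS

Let $H$ have an orthonormal eigenbasis $|j\rangle$, with eigenvalues $E_1\le E_2\le\cdots$. Either the dimension $N$ is finite, or $E_j\to\infty$. We put $\hbar=1$ and $U(t)=e^{-iHt}$. A "state" is a unit vector in the domain of $H$, taken up to phase. A "basis" is a complete orthonormal set of states.

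We adopt the first three hypotheses of [1] in the following form.

*Hypothesis 1.0: The system evolves by $U(t)$, except at stochastic transitions. A transition from $|\psi\rangle$, in a basis $B$, ends in $|\beta\rangle\in B$ with probability $|\langle\beta|\psi\rangle|^2$.*

*Hypothesis 2.0: For given $H$, the basis for the next transition is a function of the state produced by the last transition, or of the initial state if there has been none.*

Such a function is called a "rule".

*Hypothesis 3.0: Every outcome of non-zero probability has the same energy as the state before the transition.*

Let $|\psi\rangle$ have energy $E$ and be assigned the basis $B$. By hypothesis three, the waiting time must satisfy the timing equations,

$$\langle\beta|U(t)|\psi\rangle=0\quad\text{for all }|\beta\rangle\in B\text{ with }\langle\beta|H|\beta\rangle\ne E. \tag{1}$$

A solution $t>0$ is "proper" if at least two outcomes have non-zero probability. As in [1], the transition occurs at the earliest proper solution. If there is no earliest one, we take it that no transition occurs.

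A "shell" is a finite orthonormal set of states of equal energy, all assigned the same basis, each of which undergoes a transition with all outcomes in the set. Transitions within a shell form what Cooper calls a commuting sequence. His fourth hypothesis asserts that such sequences exist. Here their existence is proved.

## III. CONSEQUENCES OF ENERGY CONSERVATION

For $E\ge E_1$, define

$$d=\max\{n: E_1+\cdots+E_n\le nE\},\qquad X=dE-(E_1+\cdots+E_d). \tag{2}$$

If $d<N$, the maximality of $d$ gives

$$0\le X<E_{d+1}-E. \tag{3}$$

The first theorem is an application of Ky Fan's minimum principle [10].

*Theorem 1.0: At most $d$ orthonormal states can have energy $E$. If $X=0$, any $d$ such states span a subspace invariant under $H$.*

*Proof*: Let $P$ project onto $n$ orthonormal states, and put $f_j=\langle j|P|j\rangle$. Then $0\le f_j\le1$ and $\sum_jf_j=n$, so

$$\mathrm{Tr}\,PH-\sum_{j\le n}E_j=\sum_{j\le n}(E_n-E_j)(1-f_j)+\sum_{j>n}(E_j-E_n)f_j\ \ge 0. \tag{4}$$

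If $\mathrm{Tr}\,PH=nE$, it follows that $n\le d$. If also $n=d$ and $X=0$, every term on the right vanishes. The subspace then contains all eigenvectors below $E_d$ and is orthogonal to all those above $E_d$. It is therefore invariant. QED.

Thus no shell carries entropy greater than $\ln d$. Further, by (4), the equal mixture of *any* $d$ orthonormal states of energy $E$ gives weight at most $X/(d\Delta)$ to the levels above $E_d+\Delta$. A shell of the largest size must nearly fill the spectrum from the bottom.

At low energy, some states cannot decohere at all.

*Theorem 2.0: Let $E_1<E<E_2$, and let some level satisfy $E_h>2E-E_1$. Then there is a state of energy $E$ that undergoes no transition under any rule.*

*Proof*: Let $|\psi\rangle$ be a superposition of $|1\rangle$ and $|h\rangle$ with energy $E$. The space orthogonal to $U(t)|\psi\rangle$ is spanned by the other eigenvectors and by one vector of energy $E_1+E_h-E$. All these energies exceed $E$, and $H$ has no matrix elements between these vectors. Hence every state orthogonal to $U(t)|\psi\rangle$ has energy above $E$.

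The $n\ge2$ outcomes of a transition would span a subspace containing $U(t)|\psi\rangle$, on which $H$ has trace $nE$. Computing that trace in a basis that begins with $U(t)|\psi\rangle$ gives more than $nE$. QED.

We call $E$ "regular" if the following conditions hold.

1. At least two distinct eigenvalues lie below $E$.
2. $E$ is neither an eigenvalue nor one of the averages $(E_1+\cdots+E_n)/n$.
3. If $N$ is finite, then $E<\mathrm{Tr}\,H/N$ and $E<E_{N-1}$.

No assumption is made about level spacings or resonances. For regular $E$, we have $2\le d<N$ and $X>0$. *In theorems three through six, $E$ is regular.*

## IV. THE ORIGIN OF THE TRANSITION TIME

Put $b=X/(E_{d+1}-E_1)$. By (3), $0<b<1$. Define

$$|\eta\rangle=\sqrt{1-b}\,|1\rangle+\sqrt b\,|d+1\rangle,\qquad |\chi\rangle=\sqrt b\,|1\rangle-\sqrt{1-b}\,|d+1\rangle. \tag{5}$$

Their energies are $E_1+X$ and $E_{d+1}-X$. By (3), the latter exceeds $E$.

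Let $|e_1\rangle=|\eta\rangle$, let $|e_j\rangle=|j\rangle$ for $2\le j\le d$, and let $S$ be the span of these $d$ states. The matrix $\langle e_i|H|e_j\rangle$ is diagonal and has trace $dE$.

An orthonormal set $\Gamma=\{|\gamma_n\rangle\}$ spanning $S$ is "admissible" if each member has energy $E$ and non-zero overlap with $|\eta\rangle$. Admissible sets exist. For any bijection $\nu$ from the integers modulo $d$ to $\{1,\dots,d\}$, one is given by the Fourier states

$$|\gamma_n\rangle=\frac1{\sqrt d}\sum_{j=0}^{d-1}e^{2\pi ijn/d}\,|e_{\nu(j)}\rangle. \tag{6}$$

Let $B_\Gamma$ be the basis consisting of $\Gamma$, $|\chi\rangle$ and the eigenvectors $|j\rangle$ with $j>d+1$.

*Theorem 3.0: Let $\Gamma$ be admissible. For each member of $\Gamma$, the solutions of the timing equations in the basis $B_\Gamma$ are exactly the integer multiples of*

$$\tau=\frac{2\pi}{E_{d+1}-E_1}. \tag{7}$$

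*Proof*: All members of $B_\Gamma$ outside $\Gamma$ have energy above $E$. The equations for $j>d+1$ hold identically. The remaining amplitude is

$$\langle\chi|U(t)|\gamma_n\rangle=\langle\eta|\gamma_n\rangle\sqrt{b(1-b)}\,\left(e^{-iE_1t}-e^{-iE_{d+1}t}\right).$$

It vanishes exactly at the multiples of $\tau$. QED.

The return of a subspace to itself under $U(\tau)$ is known in the theory of quantum walks as fractional revival. The spectral argument of Chan et al. [11] shows that a form like (5) is generically unavoidable. Suppose that the levels are non-degenerate and that no two pairs of levels have commensurate spacings. Then $U(t)$, for $t>0$, has at most one degenerate eigenspace, of dimension two. A shell with a common waiting time $t$ spans a subspace invariant under $U(t)$. That subspace is not invariant under $H$, since (1) would then fix no time. It must therefore be spanned by energy eigenstates and one superposition of two levels.

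## V. EXPONENTIAL DECAY IN CLOSED SYSTEMS

Transitions within $\Gamma$ are governed by the matrix

$$M_{nm}=|\langle\gamma_n|U(\tau)|\gamma_m\rangle|^2. \tag{8}$$

Since $U(\tau)$ maps $S$ onto itself, $M$ is doubly stochastic. The uniform distribution $u$ is therefore stationary, whether or not $M$ is symmetric. Convergence to $u$ is a separate matter. For equally spaced levels in their natural order, $U(\tau)$ merely permutes the states (6). The next theorem shows that $\Gamma$ can always be chosen so that convergence holds.

Let $J$ be the $d\times d$ matrix of ones, and let $\|\cdot\|$ denote the Euclidean norm or the corresponding operator norm. Define

$$\kappa=\frac{\left|\sum_{j=1}^de^{-iE_j\tau}\right|^2-d}{d(d-1)},\qquad \varepsilon=16\sqrt{\frac{\ln 4d}{d}}. \tag{9}$$

*Theorem 4.0: We have $|\kappa|<1$. There is an admissible $\Gamma$ for which $\tau$ is a proper solution for every member, and*

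$$s\equiv\|M-J/d\|<1, \tag{10a}$$

$$\|M-\kappa I-(1-\kappa)J/d\|<\varepsilon. \tag{10b}$$

*Conversely, for every orthonormal set spanning $S$, the matrix $M-J/d$ has an eigenvalue of modulus at least $\kappa$.*

*Proof*: We have $U(\tau)|e_j\rangle=z_j|e_j\rangle$, where $z_j=e^{-iE_j\tau}$. By regularity, some $j\le d$ has $E_1<E_j<E_{d+1}$, so the $z_j$ are not all equal. Hence $-1/(d-1)\le\kappa<1$.

First let $d=2$. Then $3E_2<3E<E_1+E_2+E_3$, so $\theta=(E_2-E_1)\tau$ lies strictly between $0$ and $\pi$. For the states (6), the diagonal entries of $M$ are $\cos^2(\theta/2)$ and the others are $\sin^2(\theta/2)$. Thus $\tau$ is proper, $\kappa=\cos\theta$, $s=|\kappa|<1$, and the left side of (10b) is zero.

Now let $d\ge3$. For the states (6), $M$ is circulant. Its eigenvalues on the Fourier vectors are

$$\lambda_l=\frac1d\sum_{j=0}^{d-1}z_{\nu(j)}\,\overline{z_{\nu(j+l)}},\qquad l=0,\dots,d-1. \tag{11}$$

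Choose $\nu$ uniformly at random. For $l\neq0$, the mean of $\lambda_l$ is $\kappa$. We control the deviation by Maurey's martingale argument [12].

Exchanging two values of $\nu$ alters at most four terms in (11), and so changes $\lambda_l$ by at most $8/d$. Reveal the values of $\nu$ one at a time. The completions following two different choices of the next value are matched by one exchange. Hence each step changes the conditional mean of $\lambda_l$ by at most $8/d$.

Azuma's inequality [13] states that a real martingale with $d$ increments, each bounded by $c$, ends at distance $x$ or more from its mean with probability at most $2e^{-x^2/(2dc^2)}$. For $c=8/d$ and $x=\varepsilon/\sqrt2$, this is $1/(2d)$. There are only $2(d-1)$ real and imaginary parts to control. Some $\nu$ therefore gives $|\lambda_l-\kappa|<\varepsilon$ for all $l\ne0$, which is (10b).

To obtain (10a), we perturb this set. Write $U_{nm}=\langle\gamma_n|U(\tau)|\gamma_m\rangle$. Each diagonal entry equals $d^{-1}\sum_jz_j$, which has modulus less than one. So some off-diagonal entry is non-zero.

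Given $m\ne n$, adjust the phase of $|\gamma_n\rangle$ so that $\mathrm{Re}\langle\gamma_m|H|\gamma_n\rangle=0$, and set

$$|\gamma_m'\rangle=\cos\alpha\,|\gamma_m\rangle+\sin\alpha\,|\gamma_n\rangle,\qquad|\gamma_n'\rangle=-\sin\alpha\,|\gamma_m\rangle+\cos\alpha\,|\gamma_n\rangle.$$

Both new states have energy $E$. For small $\alpha\neq0$, the set remains admissible, (10b) still holds, and non-zero entries of $U$ remain non-zero.

Let $l$ differ from $m$ and $n$. If $U_{lm}\ne0$ and $U_{ln}=0$, then $U'_{ln}=-U_{lm}\sin\alpha\ne0$. Likewise, if $U_{ml}\ne0$ and $U_{nl}=0$, then $U'_{nl}\ne0$. For $d\ge3$, any two off-diagonal positions are connected by such moves along rows and columns. Finitely many rotations therefore make every off-diagonal entry non-zero.

Each state now has at least two outcomes, so $\tau$ is proper. Further, $M^TM$ is positive semidefinite and doubly stochastic, with all entries positive. By the Perron–Frobenius theorem, its eigenvalues on the vectors orthogonal to $u$ are less than one. This is (10a).

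For the converse, the Cauchy–Schwarz inequality gives $\mathrm{Tr}\,M\ge|\sum_jz_j|^2/d$ for any orthonormal set spanning $S$. Hence $\mathrm{Tr}(M-J/d)\ge(d-1)\kappa$. Since $M-J/d$ has at most $d-1$ non-zero eigenvalues, one of them has modulus at least $\kappa$. QED.

For large $d$, then, the best relaxation factor available on $S$ is essentially $\kappa$, the normalized spectral form factor at time $\tau$.

Expression (10b) also gives a decay law. Let $p(k)$ be the populations of $\Gamma$ after $k$ transitions, and put $v=p(0)-u$. Then

$$M^kv-\kappa^kv=\sum_{i=0}^{k-1}\kappa^iM^{k-1-i}(M-\kappa I)v.$$

Since $Jv=0$ and $\|M\|=1$,

$$\|p(k)-u-\kappa^kv\|\le\frac{\varepsilon\,\|v\|}{1-|\kappa|}\qquad\text{for all }k. \tag{12}$$

To this accuracy, the population of an initial state in $\Gamma$ is $\kappa^k+(1-\kappa^k)/d$. If $\kappa>0$, then $u+\kappa^kv$ is the solution, at $t=k\tau$, of the Pauli equations

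$$\frac{dp_n}{dt}=w\sum_m(p_m-p_n),\qquad w=\frac{\ln(1/\kappa)}{d\,\tau}. \tag{13}$$

Unlike the derivation of decay in [1], this one drops no absorption terms and does not require $\tau$ to be short compared with the lifetime.

For example, let $E_j\sim Cj^a$ with $a>0$, as for particles in a box. As $E\to\infty$, the sum in (9) becomes a Riemann sum, and $\kappa\to|\int_0^1e^{2\pi ix^a}dx|^2<1$, while $\varepsilon\to0$. The error in (12) then vanishes uniformly in time.

## VI. ERGODIC BEHAVIOR FROM EVERY INITIAL STATE

It remains to bring an arbitrary state into the shell. It is well known that a sequence of projections can drag one state to another [14,15]. The difficulty here is that every outcome, including each unwanted one, must conserve energy. Each transition must also occur at the *earliest* proper solution of (1).

Put $A=H-E$. Call a two-dimensional subspace a "null plane" if $\langle x|A|y\rangle=0$ for all $|x\rangle$ and $|y\rangle$ in it. Every state in a null plane has energy $E$, and $U(t)$ maps null planes to null planes.

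*Theorem 5.0: Let $q\ge2$ be an integer, let $|\psi\rangle$ have energy $E$, and let $|\gamma\rangle\in\Gamma$. There are states $|\psi_0\rangle=|\psi\rangle,|\psi_1\rangle,\dots,|\psi_{2q}\rangle=|\gamma\rangle$ with the following property. For each $i<2q$, some basis makes $|\psi_i\rangle$ undergo a transition within time $\tau/2q$, with outcome $|\psi_{i+1}\rangle$ having probability at least $\cos^2(\pi/2q)$.*

*Proof*: There are four steps.

*(i) A waiting time.* Let $V$ be spanned by $|\psi\rangle$ and the first $\min(d+2,N)$ eigenvectors. For $|v\rangle\in V$, dominated convergence gives

$$-\frac1t\,\mathrm{Im}\langle v|Ae^{-iAt}|v\rangle=\Big\langle v\Big|\frac{A\sin At}{t}\Big|v\Big\rangle\to\|Av\|^2\qquad(t\to0).$$

The convergence is uniform on the unit sphere of $V$, because $V$ has finite dimension. The limit is bounded away from zero there, because $E$ is not an eigenvalue. So there is a $\delta$, with $0<\delta\le\tau/2q$, such that

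$$\langle v|AU(t)|v\rangle\ne0\quad\text{for all states }|v\rangle\in V\text{ and }0<t\le\delta. \tag{14}$$

Put $|g\rangle=U(-2q\delta)|\gamma\rangle$, which lies in $V$. Since $|\gamma\rangle$ is not stationary, we may decrease $\delta$ so that $|g\rangle$ and $|\psi\rangle$ are different states.

*(ii) A path through null planes.* We find $|\phi\rangle\in V$ that spans a null plane with $|\psi\rangle$ and also with $|g\rangle$.

If $\langle\psi|A|g\rangle=0$, then $|\psi\rangle$ and $|g\rangle$ span a null plane, and any third state in it will serve. Otherwise, the Hermitian form $\langle x|A|y\rangle$ is non-degenerate on their span, with one positive and one negative direction. On $V$, by regularity, it has at least two positive and two negative directions. By Sylvester's law of inertia, it takes both signs on

$$\{|v\rangle\in V:\ \langle\psi|A|v\rangle=\langle g|A|v\rangle=0\}.$$

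This subspace therefore contains a state $|\phi\rangle$ with $\langle\phi|A|\phi\rangle=0$. It contains neither $|\psi\rangle$ nor $|g\rangle$, so $|\phi\rangle$ has the required property.

Two different states can be written, up to phase, as $|x\rangle$ and $\cos\vartheta|x\rangle+\sin\vartheta|x^\perp\rangle$, with $0<\vartheta\le\pi/2$. Divide this angle into $q$ equal parts, first from $|\psi\rangle$ to $|\phi\rangle$ and then from $|\phi\rangle$ to $|g\rangle$. This gives states $|x_0\rangle=|\psi\rangle,\dots,|x_{2q}\rangle=|g\rangle$ in $V$. Each consecutive pair spans a null plane $Q_i$, and

$$\cos^2(\pi/2q)\le|\langle x_{i+1}|x_i\rangle|^2<1. \tag{15}$$

Set $|\psi_i\rangle=U(i\delta)|x_i\rangle$.

*(iii) The bases.* For the transition from $|\psi_i\rangle$, take $|\psi_{i+1}\rangle$ and its orthogonal partner in $U((i+1)\delta)Q_i$. Both have energy $E$. Complete them to a basis by applying the Gram–Schmidt process to the eigenvectors of $H$.

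By theorem one, only finitely many added states have energy $E$. At least one added state has higher energy. This follows from $\mathrm{Tr}\,H>NE$ if $N$ is finite, and from (4) otherwise. Take the span of that state and the added states of energy $E$. Diagonalize the matrix of $H$ on this span, and replace these states by Fourier combinations of its eigenvectors, as in (6). Each replacement has the average energy, which exceeds $E$. Now only the original two members of the basis have energy $E$.

*(iv) The timing.* Equations (1) now say that $U(t-\delta)|x_i\rangle\in Q_i$. They hold at $t=\delta$, and this solution is proper by (15). If they held for some $0<t<\delta$, then, since $Q_i$ is null, we would have $\langle x_i|AU(\delta-t)|x_i\rangle=0$. That contradicts (14). The transition therefore occurs at $\delta$, and (15) gives the probability of $|\psi_{i+1}\rangle$. QED.

We can now state the main result. The "current outcome" at time $t$ is the state produced by the latest transition. Let $W(t)$ be the density matrix averaged over all runs. The microcanonical ensemble is taken in its volume form,

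$$W_{\rm mc}=\frac1{d+1}\sum_{j=1}^{d+1}|j\rangle\langle j|.$$

*Theorem 6.0: For every $H$, there is a rule with the following properties. For each regular $E$, there are a shell $\Gamma$ of $d$ states and a number $\sigma$, with $0<\sigma<\min(1,|\kappa|+\varepsilon)$, such that, for every initial state of energy $E$:*

*(a) The system undergoes an unending sequence of transitions, and every outcome has energy exactly $E$. With probability one, it enters $\Gamma$ after finitely many transitions. Thereafter, transitions occur at intervals $\tau$.*

*(b) For $k=\lfloor t/\tau\rfloor\ge1$, the distribution of the current outcome is within total variation distance $\sqrt d\,\sigma^{k-1}$ of the uniform distribution on $\Gamma$.*

*(c) For the same times, in the trace norm,*

$$\tfrac12\|W(t)-W_{\rm mc}\|_1\le\frac1{d+1}+\sqrt d\,\sigma^{k-1}. \tag{16}$$

*Proof*: Since energy never changes, the rule can be defined for each energy separately. Take $\Gamma$ from theorem four, and assign $B_\Gamma$ to its members. By (10), we can choose $\sigma$ with $s<\sigma<\min(1,|\kappa|+\varepsilon)$. Fix an integer $q\ge\pi^2/\sigma$.

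Say that one state is "linked" to another if some basis produces the second from the first within time $\tau/2q$, with probability at least $\cos^2(\pi/2q)$. Let $r(\psi)$ be the least number of links from $|\psi\rangle$ to $\Gamma$. By theorem five, $r\le2q$ for all states of energy $E$. To each such state outside $\Gamma$, assign the basis for the first link of a shortest chain. This is a function of the state alone.

The favored outcome of each such transition lowers $r$. From any state of energy $E$, the probability of entering $\Gamma$ within $2q$ transitions is therefore at least

$$\cos^{4q}(\pi/2q)\ge1-\frac{\pi^2}{2q}\ge1-\frac\sigma2.$$

Outside $\Gamma$, any $2q$ transitions take time at most $\tau$. The entry time $T$ thus satisfies

$$\Pr(T>m\tau)\le(\sigma/2)^m,\qquad m=0,1,2,\dots. \tag{17}$$

Together with theorems three and four, this argument proves (a).

Condition on the history up to entry, and let $m=\lceil T/\tau\rceil\le k$. At least $k-m$ transitions occur in the shell by time $t$. By (10a) and the Cauchy–Schwarz inequality, the conditional distribution is within total variation distance $\frac12\sqrt d\,\sigma^{k-m}$ of $u$. This proves (b) if the initial state is in $\Gamma$. Otherwise $m\ge1$, and, by (17), the distance is at most

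$$\frac{\sqrt d}2\sum_{m=1}^k\Big(\frac\sigma2\Big)^{m-1}\sigma^{k-m}+\Big(\frac\sigma2\Big)^k\le\sqrt d\,\sigma^{k-1}.$$

Under the same conditioning, the time $t'$ elapsed since the latest transition is fixed. Equal probabilities on $\Gamma$ then give the density matrix $U(t')P_SU^\dagger(t')/d$, where $P_S$ projects onto $S$. This is the uniform mixture on a $d$-dimensional subspace of the support of $W_{\rm mc}$. Its trace distance from $W_{\rm mc}$ is $1/(d+1)$. Averaging over histories, as in (b), gives (c). QED.

The theorem is sharp in two respects. First, by theorem one, no rule has a larger shell.

Second, let $N$ be infinite and $E_1<E_2$. Then *no rule satisfies (a) at any energy $E\ge E_1$ that is not regular.* There are three cases.

1. If $E_1<E<E_2$, theorem two gives a state with no transition.
2. If $E$ is an eigenvalue, the timing equations and probabilities for its eigenvector do not depend on time, so there is no earliest proper solution.
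3. If $E$ is one of the excluded averages, then $X=0$. By theorem one, a shell of $d$ states would span an invariant subspace. Every $t$ would solve (1), and the proper solutions would form an open set, which has no earliest member.

## VII. CLOSED MESOSCOPIC SYSTEMS

Cooper described damped Rabi oscillations by a two-level model in which other levels trigger the transitions. The waiting time was a free parameter, and the other levels were neglected in the evolution. The construction above gives an exact version.

Let $(E_1+E_2)/2<E<(E_1+E_2+E_3)/3$, so that $d=2$. The proof of theorem three used only $d<N$ and $X>0$, so it applies throughout this range. Take

$$|\gamma_\pm\rangle=\frac{|\eta\rangle\pm|2\rangle}{\sqrt2},\qquad\theta=2\pi\,\frac{E_2-E_1}{E_3-E_1}.$$

If $\theta$ is not a multiple of $\pi$, these states form a shell, and a system starting in $|\gamma_+\rangle$ has

$$p_+(k\tau)=\tfrac12\left(1+\cos^k\theta\right). \tag{18}$$

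The parameter written $\Omega\Delta t_o$ in [1] corresponds to $\theta/2$. It is now fixed by the three energy levels.

## VIII. UNAVOIDABLE NONLINEARITY

The rule of theorem six uses different bases for different states. One might hope that a better rule would at least evolve density matrices linearly. Chiribella and Yang [16] noted a related obstruction for linear operations that preserve the whole energy distribution in each outcome. Under hypothesis one, preserving the expectation value is already enough to exclude linearity.

*Theorem 7.0: Let $E_1<E_2$. Suppose that, under some rule, a state $|\psi\rangle$ undergoes its first transition at time $t_1$. Then there are two finite ensembles with the same density matrix at $t=0$ and different density matrices immediately after $t_1$.*

*Proof*: By theorem one, states with energy below $(E_1+E_2)/2$ undergo no transition. In particular, $|\psi\rangle$ is not $|1\rangle$. In the plane spanned by $|\psi\rangle$ and $|1\rangle$, all states close enough to $|1\rangle$ have such energies. Choose four of them, $|\phi_i\rangle$, that are not coplanar on the Bloch sphere. Their projectors span the Hermitian operators on the plane, so

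$$|\psi\rangle\langle\psi|=\sum_{i=1}^4c_i|\phi_i\rangle\langle\phi_i|$$

with real $c_i$. Moving the negative terms to the left and normalizing gives two ensembles with the same density matrix.

Each $|\phi_i\rangle$ evolves unitarily. Immediately after $t_1$, the two density matrices therefore differ by a positive multiple of $W_+-U(t_1)|\psi\rangle\langle\psi|U^\dagger(t_1)$, where $W_+$ is the mixture produced from $|\psi\rangle$. The first term has rank at least two and the second has rank one. QED.

In orthodox theory, either of two such ensembles can be prepared by a measurement on a distant entangled system. If that remains possible, Gisin's argument [17] turns theorem seven into faster-than-light signaling. This applies to every rule that produces a transition in such a system, including the one constructed here.

## IX. SUMMARY AND CONCLUSION

The following results have been obtained from Cooper's first three hypotheses.

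1. For every Hamiltonian considered and every regular energy, the timing equations have exact, isolated solutions, and commuting sequences exist.
2. There is a rule under which every initial state relaxes exponentially to equal probabilities, with energy conserved in every run.
3. The limiting entropy, $\ln d$, is the largest possible for a shell. The density matrix approaches the microcanonical ensemble to within $1/(d+1)$.
4. Within the shell, exponential decay and the Pauli equations hold with a rate fixed by the spectrum and an error bound that is uniform in time.
5. For an infinite spectrum with a non-degenerate ground state, the range of energies cannot be enlarged.

Thus Born-rule collapse need not heat a system in order to bring it to equilibrium. The first two problems left open in [1], a rule for the final states and a solution of the timing equations, both have answers. Several limitations remain.

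1. Theorem six is an existence theorem. Its rule is designed to reach the shell and is not unique. The hypotheses alone do not force ergodic behavior.
2. The shell states are built from the spectrum. They need not be localized states or the bare atom and photon states of an experiment, and no agreement with experiment is claimed.
3. Bell's inequality, the third problem raised in [1], has not been examined. Theorem seven shows that a physical theory based on these hypotheses must either permit signaling or depart from the orthodox account of entangled systems.
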